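# A short proof of Matessi's embedding theorem for families of special Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matessi's theorem concerns analytic one-parameter families of metrics on a 3-manifold with constant volume form and nowhere vanishing harmonic 1-forms. It realises each such family by special Lagrangian submanifolds of a Calabi–Yau threefold. We prove it without exterior differential systems. We construct the holomorphic volume form and a Kähler form directly, and then correct the Kähler form by solving one scalar equation with the contraction principle. The proof needs neither compactness nor a global coframe.

## 1. Introduction

"Analytic" means real-analytic, with complex values allowed. A *Calabi–Yau $n$-fold* is a complex manifold $(X,J)$, not necessarily compact, with a holomorphic $(n,0)$-form $\Omega$ and a Kähler form $\omega$ such that

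$$\omega^n=c_n\,\Omega\wedge\overline\Omega,\qquad c_n=n!\,(-1)^{n(n-1)/2}(i/2)^n. \tag{1}$$

Its metric is $g_X(a,a')=\omega(a,Ja')$. The following is the main theorem of [M2], Theorem 5 in the arXiv version.

**Theorem 1.** *Let $Y$ be an oriented analytic 3-manifold. Let $g_t$ and $\theta_t$, $t\in(-\kappa,\kappa)$, be analytic families of Riemannian metrics and real 1-forms on $Y$ such that*

1. *the volume form $\mu$ of $g_t$ is independent of $t$;*
2. *$\theta_t$ is harmonic for $g_t$, that is, $d\theta_t=0$ and $d{\star_t\theta_t}=0$;*
3. *$\theta_t$ vanishes nowhere.*

*Then there are a Calabi–Yau threefold $(X,\Omega,\omega)$ and an embedding $I:Y\times(-\kappa,\kappa)\to X$ such that, for every $t$, the map $I_t=I(\cdot,t)$ satisfies*

$$I_t^*\omega=0,\qquad I_t^*\Omega=\mu,\qquad I_t^*g_X=g_t,\qquad \partial_tI\perp I_t(Y),\qquad I_t^*(\iota_{\partial_tI}\,\omega)=\theta_t .$$

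Thus $I$ is a normal variation through isometric special Lagrangian embeddings, with variational harmonic form $\theta_t$.

### Previous work

Bryant [B] used Cartan–Kähler theory to embed a single closed oriented analytic Riemannian 3-manifold as a special Lagrangian. Matessi [M1] treated families on tori and on open subsets of $\mathbb R^3$, with $\theta_t$ dual to a fixed coordinate vector field. He applied the Cauchy–Kovalevskaya theorem three times to an overdetermined system. Doicu [D] embedded a single compact oriented analytic Riemannian manifold of any dimension with Euler characteristic zero, by solving a Cauchy problem for a Kähler potential.

The only earlier proof of Theorem 1 that I know is the one in [M2]. It uses Bryant's exterior differential system on a 34-dimensional bundle of $\mathrm{SU}(3)$-structures, his computation of its polar spaces, Cartan's test, and two applications of the Cartan–Kähler theorem.

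That proof begins by completing $\theta_t/|\theta_t|$ to a global coframe. This is possible only when the plane bundle $\ker\theta_t$ is trivial, which the hypotheses do not imply. For example, on the Riemannian product $S^2\times S^1$ with $\theta_t$ the angular form, $\ker\theta_t$ is the pull-back of $TS^2$.

### What is new

Our proof replaces the overdetermined system by two formulas and one scalar equation. Its analytic inputs are the analyticity of the exponential map, the local solvability of one linear first-order analytic equation, and the contraction principle. It uses no result of [B], [D], [M1] or [M2], and it covers nontrivial $\ker\theta_t$.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, extends it to all dimensions and removes compactness and the Euler characteristic condition from Doicu's theorem.

Several ideas are borrowed. Correcting a Kähler potential is the approach of [D]. The substitution $y\mapsto iy$ below is the complexified exponential map from the theory of Grauert tubes [GS, LS]. Lemma 2 is a nonlinear Goursat problem of classical type, and solving such problems in a Banach algebra of power series is Wagschal's method [W]. Divisibility by a polynomial as a substitute for Cauchy data appears in [S, ER].

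## 2. A scalar equation

Let $x\in\mathbb R^m$ and $y\in\mathbb R^2$. For a function $u(x,y)$, write $u_{yy}$ for the matrix $(u_{y_iy_j})$ and $\Delta_yu$ for its trace. Write $u_*$ for the list of all other partial derivatives of order one or two. Call $u$ *admissible* if it is $|y|^2$ times an analytic function vanishing on $\{y=0\}$. In particular, an admissible $u$ is $O(|y|^3)$.

**Lemma 2.** *Let $G(x,y,\eta,r)$ be real-valued and analytic near $0$, with $G(x,0,0,r)=O(|r|^2)$. Then the equation*

$$\Delta_yu=G(x,y,u_*,u_{yy})$$

*has exactly one admissible solution germ at $0$, and this germ is real.*

*Proof.* Put $w=y_1+iy_2$, so that $|y|^2=w\bar w$ and $\Delta_y=4\partial_w\partial_{\bar w}$.

*Uniqueness.* Suppose $u\ne u'$ are admissible solutions. Let $P(x,y)$, homogeneous of degree $d$ in $y$, be the lowest nonzero term in the $y$-expansion of $u-u'$. Then $(u-u')_*=O(|y|^{d-1})$ and $(u-u')_{yy}=O(|y|^{d-2})$. Also $\partial G/\partial r=O(|y|)$ when evaluated on any convex combination of $u$ and $u'$.

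Subtracting the two equations therefore gives $\Delta_y(u-u')=O(|y|^{d-1})$, so $\Delta_yP=0$. But $w\bar w$ divides $P$, and $\partial_w\partial_{\bar w}$ is injective on multiples of $w\bar w$. This is a contradiction. Reality follows by comparing $u$ with $\bar u$.

*Existence.* Rescale by $u(\varepsilon x,\varepsilon^2y)=\varepsilon^5U(x,y)$. Then $u_{yy}=\varepsilon U_{yy}$, while each entry of $u_*$ acquires a factor $\varepsilon^2$, $\varepsilon^3$ or $\varepsilon^4$. After division by $\varepsilon$, the equation reads

$$\Delta_yU=G_\varepsilon(x,y,U_*,U_{yy}).$$

Since $G=O(|y|+|\eta|+|r|^2)$, we have $G_\varepsilon=O(\varepsilon)$ uniformly on any fixed complex polydisc.

Let $A$ be the space of power series in $\zeta=(x,w,\bar w)$ with finite norm

$$\Big\|\sum_\nu f_\nu\zeta^\nu\Big\|=\sum_\nu|f_\nu|\,\frac{\nu!}{|\nu|!}.$$

It is a Banach algebra because $\binom{\nu+\nu'}{\nu}\le\binom{|\nu|+|\nu'|}{|\nu|}$. Its elements converge near $0$ because $\nu!/|\nu|!\ge(m+2)^{-|\nu|}$. Let $A_0$ be the closed ideal of series vanishing on $\{y=0\}$. Define

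$$K(x^\beta w^j\bar w^l)=\frac{x^\beta w^{j+1}\bar w^{l+1}}{4(j+1)(l+1)} .$$

Then $\Delta_yKf=f$, and $Kf$ is admissible for $f\in A_0$.

Let $D$ be a partial derivative in $\zeta$ of order at most two. The operator $4DK$ sends $\zeta^\nu/\nu!$ either to $0$ or to some $\zeta^{\nu'}/\nu'!$ with $|\nu'|\ge|\nu|$. As $\|\zeta^\nu/\nu!\|=1/|\nu|!$, it follows that $DK:A_0\to A_0$ is bounded.

On the closed unit ball of $A_0$ consider

$$\Phi(f)=G_\varepsilon\big(x,y,(Kf)_*,(Kf)_{yy}\big).$$

All the arguments have norm at most some $R\ge1$ independent of $\varepsilon$. By Cauchy's estimates on the polydisc of radius $2R$, the Taylor coefficients $G_{\varepsilon,\tau}$ of $G_\varepsilon$ satisfy

$$\sum_\tau(1+|\tau|)\,|G_{\varepsilon,\tau}|\,R^{|\tau|}=O(\varepsilon).$$

Hence both $\sup\|\Phi\|$ and the Lipschitz constant of $\Phi$ are $O(\varepsilon)$. Moreover $\Phi$ takes values in $A_0$, because $G_\varepsilon(x,0,0,0)=0$. For small $\varepsilon$, the map $\Phi$ is therefore a contraction of the ball. If $f$ is its fixed point, then $U=Kf$ is an admissible solution. ∎

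## 3. Proof of Theorem 1

Put $Z=Y\times(-\kappa,\kappa)$. Let $T\subset TZ$ be the bundle tangent to the slices $Y\times\{t\}$, with the metric $g$ given by the $g_t$. Regard $\mu$, $\theta=\theta_t$ and $\star\theta=\star_t\theta_t$ as forms on $Z$ with no $dt$ component. Let $V$ be the section of $T$ dual to $\theta$. By hypothesis 3,

$$T=\mathbb RV\oplus E,\qquad E=\ker(\theta|_T).$$

The manifold $X$ will be a neighbourhood of the zero section in the total space of $E$, shrunk as needed. The map $I$ will be the zero section, which we identify with $Z$. We use local coordinates $(x,y)$ on $E$, where $x$ is an analytic chart of $Z$ and $y\in\mathbb R^2$ refers to a local analytic orthonormal frame $e_1,e_2$ of $E$.

*Gluing.* Suppose analytic tensors are given near the points of $Z$, and their germs agree at common points of $Z$. Then they define one tensor on a neighbourhood of $Z$. Indeed, shrink each domain to the form $\{v\in E|_W:|v|<\rho\}$, with $W\subset Z$ open. Every component of an overlap then meets $Z$, and the identity theorem applies.

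### Step 1. The complex structure and $\Omega$

Define an analytic map $e$ from a neighbourhood of the zero section to $Z$ by

$$e(v)=(\exp^{g_t}_pv,\;t),\qquad v\in E_{(p,t)}.$$

Let $\sigma$ be a local analytic function or form on $Z$. Let $\tilde\sigma$ be its pull-back under $(x,y)\mapsto e(x,iy)$, defined for small $y$ by substitution in power series. This does not depend on the coordinates, because changes of frame are linear in $y$. The operation $\sigma\mapsto\tilde\sigma$ is complex linear and commutes with $d$ and $\wedge$. At points of $Z$ it is pull-back by

$$TX|_Z=TZ\oplus E\longrightarrow TZ\otimes\mathbb C,\qquad(\xi,v)\longmapsto\xi+iv. \tag{2}$$

In particular, $I^*\tilde\sigma=\sigma$.

On $Z$ put

$$L=\partial_t+iV,\qquad \alpha=\iota_L(dt\wedge\mu)=\mu-i\,dt\wedge\star\theta .$$

Then $\iota_L\alpha=0$, and $d\alpha=0$ by hypotheses 1 and 2. Reducing (2) modulo $L$ gives a map

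$$TX|_Z\longrightarrow(TZ\otimes\mathbb C)/\mathbb CL=T\oplus iT. \tag{3}$$

It is the identity on $T$, sends $\partial_t$ to $-iV$, and sends a vertical vector $v\in E$ to $iv$. So it is an isomorphism.

For analytic $f$, the linear equation $Lh=f$ has local analytic solutions with any analytic data on a slice $t=t_0$, by the Cauchy–Kovalevskaya theorem. Near each point of $Z$, choose solutions $z_1,z_2,z_3$ of $Lz_j=0$ that restrict to coordinates on the slice through that point. The $dz_j$ form a basis of the annihilator of $L$. Since (3) is an isomorphism, $(\tilde z_1,\tilde z_2,\tilde z_3)$ is a chart from $X$ to $\mathbb C^3$ near the point.

If a 1-form $\gamma$ on $Z$ satisfies $\gamma(L)=0$, then $\gamma=\sum a_j\,dz_j$, and so $\tilde\gamma=\sum\tilde a_j\,d\tilde z_j$. Thus, in each chart,

$$\gamma(L)=0\ \Rightarrow\ \tilde\gamma\text{ has type }(1,0),\qquad\quad Lf=0\ \Rightarrow\ \tilde f\text{ is holomorphic}. \tag{4}$$

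In particular the charts are holomorphically compatible near $Z$. They define a complex structure $J$ on $X$ for which (3) is complex linear. Along $Z$ we therefore have $TX=T\oplus JT$, with

$$JV=-\partial_t,\qquad Je_j=\partial_{y_j}. \tag{5}$$

Set $\Omega=\tilde\alpha$. Since $\iota_L\alpha=0$, the form $\alpha$ is locally a nowhere zero multiple of $dz_1\wedge dz_2\wedge dz_3$. So $\Omega$ is a nowhere zero $(3,0)$-form near $Z$. It is closed, hence holomorphic, and $I_t^*\Omega=\mu$.

### Step 2. A Kähler form with the right values along $Z$

Write $d^cu=-du\circ J$. For real $u$, the form $dd^cu=2i\partial\bar\partial u$ is a closed real $(1,1)$-form. At a critical point of $u$,

$$dd^cu\,(a,Ja')=\operatorname{Hess}u\,(a,a')+\operatorname{Hess}u\,(Ja,Ja'). \tag{6}$$

Since each $\theta_t$ is closed, the 1-form $\lambda=\int_0^t\theta_s\,ds$ on $Z$ satisfies $d\lambda=dt\wedge\theta$. Let $\ell$ be the fibrewise linear function $\ell(v)=\lambda(v)$ on $E$. Locally solve $Lh=\lambda(L)$, and put

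$$\varphi=\operatorname{Im}\tilde h-\ell,\qquad\omega_1=dd^c\varphi .$$

By (4), two choices of $\tilde h$ differ by a holomorphic function. So $\omega_1$ is globally defined on $X$.

Let $\gamma=\lambda-dh$. By (4), $\tilde\gamma$ has type $(1,0)$. At points of $Z$, (2) gives $d\ell=\operatorname{Im}\tilde\lambda$. At these points, therefore, $d\varphi=-\operatorname{Im}\tilde\gamma$ and $d^c\varphi=\operatorname{Re}\tilde\gamma$. Hence

$$I^*\omega_1=d(\operatorname{Re}\gamma)=dt\wedge\theta .$$

The error in the metric on the slices is the symmetric form

$$b(a,a')=g(a,a')-\omega_1(a,Ja'),\qquad a,a'\in T.$$

By (5), $b(a,V)=\theta(a)+\omega_1(a,\partial_t)=0$. Define $q(v)=\frac12b(v,v)$ on $E$, and put

$$\omega_0=\omega_1+dd^cq .$$

Along $Z$ we have $dq=0$, the Hessian of $q$ annihilates $TZ$, and $q_{y_iy_j}=b(e_i,e_j)$. Together with (5), (6) and $b(\cdot,V)=0$, this gives $I^*dd^cq=0$ and $dd^cq(a,Ja')=b(a,a')$ on $T$. Thus

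$$I^*\omega_0=dt\wedge\theta,\qquad\omega_0(a,Ja')=g(a,a')\quad\text{for }a,a'\in T. \tag{7}$$

By (7), an oriented orthonormal basis of $T$ is a unitary basis of $TX$ for $\omega_0$. The form $\Omega$ takes the value $1$ on such a basis. So $\omega_0$ is positive at points of $Z$ and satisfies (1) there.

### Step 3. Solving equation (1)

We look for $\omega=\omega_0+dd^cu$ with $u$ admissible. Admissibility does not depend on the coordinates $(x,y)$, because $|y|^2=g(v,v)$. Equation (1) says that $F=1$, where

$$F(x,y,u_*,u_{yy})=\frac{(\omega_0+dd^cu)^3}{c_3\,\Omega\wedge\overline\Omega}$$

is a real-valued analytic function of its arguments.

Suppose $y=0$ and $u_*=0$. By (5) and (6), the Hermitian matrix of $\omega_0+dd^cu$ in the basis $V/|V|,e_1,e_2$ is then block diagonal, with blocks $1$ and $\mathrm{Id}+u_{yy}$. Therefore

$$F(x,0,0,r)=\det(\mathrm{Id}+r)=1+\operatorname{tr}r+O(|r|^2).$$

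So Lemma 2 applies with $G=1+\operatorname{tr}r-F$. At every point of $Z$ it gives a unique admissible germ solving $F=1$. By uniqueness, these germs glue to a real function $u$ on a neighbourhood of $Z$.

Since $u=O(|y|^3)$, the form $\omega=\omega_0+dd^cu$ equals $\omega_0$ at points of $Z$. After shrinking $X$ it is positive, so $(X,\Omega,\omega)$ is Calabi–Yau. Moreover (7) holds for $\omega$, which gives

$$I_t^*\omega=0,\qquad I_t^*g_X=g_t,\qquad I_t^*(\iota_{\partial_t}\omega)=\theta_t.$$

The vector $\partial_t=-JV$ is normal to the slices because they are Lagrangian. Finally, $I_t^*\Omega=\mu$ by Step 1. This proves Theorem 1. ∎

## 4. Complement: all dimensions

**Theorem 3.**

*(a) Theorem 1 holds for $Y$ of any dimension $n\ge2$, with $X$ a Calabi–Yau $n$-fold.*

*(b) Every oriented analytic Riemannian $n$-manifold $(Y,g)$ embeds isometrically as a special Lagrangian submanifold of a Calabi–Yau $n$-fold.*

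*Proof.* It suffices to prove Lemma 2 for $y\in\mathbb R^k$ with any $k\ge1$. Part (a) then follows from Section 3 with $3$ replaced by $n$ and $k=n-1$. For (b), run Section 3 without $t$, $V$ and $L$. Take $Z=Y$, $E=T=TY$ and $\alpha=\mu$, and let the $z_j$ be local analytic coordinates on $Y$. In Step 2 take $\omega_1=0$ and $b=g$. Step 3 then uses $k=n$.

*Uniqueness.* We need only that a harmonic polynomial in $y$ divisible by $|y|^2$ is zero. Use the inner product for which the monomials $y^\delta/\sqrt{\delta!}$ are orthonormal. Multiplication by $|y|^2$ is adjoint to $\Delta_y$, so such a polynomial is orthogonal to itself.

*Existence.* We change only $A$ and $K$. Introduce a variable $s$, and let a series $f(x,y,s)$ represent the function $f(x,y,|y|^2)$. By the chain rule, differentiation of this function in $y_i$ is represented by $\partial_{y_i}+2y_i\partial_s$. Its $y$-Laplacian is represented by $\Delta_y+Q$, where

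$$Q=\Big(2k+4\sum_iy_i\partial_{y_i}+4s\partial_s\Big)\partial_s .$$

Let $A$ be the weighted $\ell^1$ space of such series with

$$\|x^\beta y^\delta s^j\|=k^{-j}\,\frac{a!\,j!\,l!}{d!},\qquad a=|\beta|,\quad l=|\delta|+j,\quad d=a+j+l .$$

As before, $A$ is a Banach algebra of convergent series. Let $A_0$ be the closed ideal of series vanishing on $\{y=0,\ s=0\}$. Define

$$K_0(x^\beta y^\delta s^j)=\frac{x^\beta y^\delta s^{j+1}}{(j+1)(4l+2k)},$$

so that $QK_0=\mathrm{Id}$.

For a scalar multiple of a monomial, let $N$ be $d!$ times its norm. The operator $K_0$ raises $d$ by two and multiplies $N$ by

$$\frac{l+1}{k(4l+2k)}\le\frac1{2k}.$$

Each of $\partial_{x_i}$, $\partial_{y_i}$ and $k^{-1}y_i\partial_s$ lowers $d$ by one and does not increase $N$. Hence $K_0$ followed by at most two of these operators has norm at most $1/(2k)$. Such a composite preserves $A_0$, because it does not lower $|\delta|+2j$.

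In particular $\|\Delta_yK_0\|\le\frac12$, so we may define on $A_0$

$$K=K_0\,(\mathrm{Id}+\Delta_yK_0)^{-1}.$$

Then $(\Delta_y+Q)K=\mathrm{Id}$. For $f\in A_0$, the series $Kf$ represents an admissible function. The derivatives of that function of order at most two are represented by bounded operators $A_0\to A_0$ applied to $f$. These are the only properties of $K$ used in the contraction argument of Lemma 2, which now applies unchanged. ∎
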